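\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Marginals of local martingales]{On the marginal laws of continuous\\ local martingales in $\RR^d$}
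\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the construction of local martingales in $\RR^d$ with prescribed marginal laws. For marginals that dominate Lebesgue measure we prove the following: they are the marginals of a continuous local martingale if and only if they are the marginals of a semimartingale which is continuous in probability. No convex order and no moments are required, and every jointly continuous family of positive densities is attained. For $d\geq2$, smooth positive densities with an integrable time derivative are generated by a driftless stochastic differential equation with a smooth coefficient. This fails for $d=1$, where we find the exact condition.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Finding a process of a given type with given one-dimensional marginals is an old problem in probability theory. In mathematical finance, it amounts to finding an arbitrage-free model that reproduces the European option prices of all maturities. We consider this problem for continuous local martingales in $\RR^d$.

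\vspace{2mm}

The literature is large, and we recall only the results that bear on ours; see \cite{BPS22,HPRY11} for surveys. For true martingales, the answer is the convex order. Strassen \cite{St65} proves this in discrete time. Kellerer \cite{Ke72} treats continuous time on the line and obtains a Markov martingale, and Hirsch and Roynette \cite{HR13} prove existence in $\RR^d$. Continuity of the paths is more delicate. On the line, Dupire \cite{Dup94} gives a formula for the diffusion coefficient, and Lowther \cite{Lo08} constructs a continuous martingale for weakly continuous marginals with connected supports. In higher dimensions, Pammer, Robinson and Schachermayer \cite{PRS22} obtain a martingale diffusion after a Gaussian regularization of the marginals.

\vspace{2mm}

A second group of results starts from a process or from an equation. Gy\"ongy \cite{Gy86} and Brunick and Shreve \cite{BS13} mimic an It\^o process by a solution of a stochastic differential equation. Figalli \cite{Fi08}, Trevisan \cite{Tr16}, and Bogachev, R\"ockner and Shaposhnikov \cite{BRS21} do the same for a solution of a Fokker--Planck equation. These constructions preserve the drift. Duffield \cite{Duf26} parametrizes the equations compatible with given densities by a diffusion matrix and a skew-symmetric field.

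\vspace{2mm}

However, the fundamental theorem of asset pricing \cite{DS94} produces local martingales, and their marginals need not increase in convex order. For nonnegative prices, this effect is studied in \cite{ELY99,CH05,ET12}. For processes of either sign, Dudley \cite{Du77} and \'Emery, Stricker and Yan \cite{ESY83} show that the value at a single date is essentially arbitrary, and \cite{EHJT13} contains a strict local martingale diffusion and a martingale diffusion with the same law at one date. To our knowledge, the corresponding question for a continuum of dates has remained open: {\it which families $(\mu_t)$ of laws on $\RR^d$ are the marginals of a continuous local martingale?} We answer it for laws that charge every set of positive Lebesgue measure:

\vspace{2mm}

{\it Such a family comes from a continuous local martingale if and only if it comes from a semimartingale which is continuous in probability.}

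\vspace{2mm}

Thus the drift and the jumps of a semimartingale can be removed without changing any marginal. We also show that every jointly continuous family of positive densities is attained, however irregular it is in time. In particular, for prices of either sign, the local martingale property imposes no calendar inequality on such densities. For smooth densities and $d\geq2$, a mild growth condition allows a local volatility model. In contrast with \cite{Ke72,Lo08,PRS22}, no order between the marginals is assumed. Our main theorem is also new for marginals that do increase in convex order, since there it can give continuous paths when no continuous martingale exists.

\vspace{2mm}

The approach is as follows. A drift at a point changes the marginals in the same way as a diffusion along a half-line issued from that point. Similarly, a jump can be exchanged for a diffusion along a broken line, together with some half-lines. This gives a driftless Fokker--Planck equation, whose coefficient may be a singular measure. We remove from this measure everything that can be exchanged for an absolutely continuous one, and show that what remains cannot create jumps. Integrability assumptions are avoided by splitting the underlying probability into countably many equivalent measures.

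\vspace{2mm}

Several ingredients have precedents. Integration along half-lines inverts the divergence in \cite{Bo79}. Matrix-valued measures carried by segments occur in the theory of trusses \cite{BGS08}, and the driftless Fokker--Planck equation is the basis of the martingale transport problem in \cite{HT19}. Mixtures of martingales are used in \cite{Ho13} to match marginals. Our limit argument combines the mollification of \cite{Fi08,Tr16} with a change of time in the manner of Kurtz \cite{Ku91}.

\vspace{2mm}

Section 2 fixes the notation and recalls the theorem of \cite{BRS21}. Section 3 presents the results, with examples that delimit them. The proofs occupy Sections 4 and 5. The appendix contains two lemmas on smooth densities and the one-dimensional criterion.

\section{Formulation of the problem}
\noindent Let $d\geq1$ and $I=[0,1]$. A {\it flow} is a weakly continuous family $\mu=(\mu_t)_{t\in I}$ of probability measures on $\RR^d$. A process $X$ {\it mimics} $\mu$ if $X_t$ has law $\mu_t$ for every $t\in I$. The filtered probability space is part of the unknown.

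\vspace{2mm}

We call $X$ a local martingale if $X-X_0$ is one, so $X_0$ need not be integrable. A {\it driftless It\^o process} is a continuous local martingale with absolutely continuous covariation matrix $\langle X\rangle$. Equivalently, $X=X_0+\int\sigma_t\,dW_t$ for a Brownian motion $W$ on an extension of the space. An {\it It\^o semimartingale} is a c\`adl\`ag semimartingale whose characteristics are absolutely continuous in time. Our main theorem concerns the following flows.

\begin{assumption}\label{dom}
For every $t\in(0,1]$, Lebesgue measure is absolutely continuous with respect to $\mu_t$.
\end{assumption}

This holds for positive densities, but $\mu_t$ may also have a singular part, and $\mu_0$ is unrestricted.

\vspace{2mm}

We write $B_R$ for the open ball of radius $R$ around the origin, $a:a'=\sum_{i,j}a_{ij}a'_{ij}$, and $\dv\dv A=\sum_{i,j}\partial_i\partial_jA_{ij}$. A {\it clock} is a continuous increasing bijection $c:I\to I$. The evolution of a flow will be described by three kinds of measures.

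\begin{definition}\label{def}
Let $\varphi\in C_c^\infty(\RR^d)$ and $t\in I$.
\begin{enumerate}[(i)]
\item A {\it drift} is a finite $\RR^d$-valued measure $b$ on $I\times\RR^d$. We set
$$b[\varphi]_t:=\int_{[0,t]\times\RR^d}\nabla\varphi\cdot db.$$
\item A {\it stress} is a Radon measure $A$ on $I\times\RR^d$ with values in the symmetric positive semidefinite matrices. We set
$$A[\varphi]_t:=\int_{[0,t]\times\RR^d}\nabla^2\varphi:dA,\qquad \|A\|:=\int\frac{d\tr A}{1+|x|^2}.$$
\item A {\it jump measure} is a positive measure $\pi(dt,dx,dh)$ on $I\times\RR^d\times(\RR^d\setminus\{0\})$ with $\int|h|^2d\pi<\infty$. We set
$$\pi[\varphi]_t:=\int_{[0,t]\times\RR^d\times\RR^d}\big(\varphi(x+h)-\varphi(x)-\nabla\varphi(x)\cdot h\big)\,d\pi.$$
\end{enumerate}
The {\it mass} $\mass$ and the {\it time marginal} of $b$, $A$ and $\pi$ are the total mass and the projection on $I$ of $|b|$, $\tr A$ and $|h|^2\pi$, respectively.
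\end{definition}

Identities such as $A[\varphi]_t=b[\varphi]_t$ are always meant for all $\varphi$ and $t$. For stresses, $A'\leq A$ means that $A-A'$ is a stress. We shall use the following case of the superposition principle.

\begin{theorem}[Theorem 1.1 in \cite{BRS21}]\label{brs}
Let $\mu$ be a flow, $c$ a clock, and $A=a(t,x)\,\mu_t(dx)\,dc(t)$ a stress with $\|A\|<\infty$. If
$$\mu_t(\varphi)-\mu_0(\varphi)=A[\varphi]_t,$$
then $\mu$ is mimicked by a continuous local martingale $X$ with $d\langle X\rangle_t=2a(t,X_t)\,dc(t)$.
\end{theorem}

\begin{remark}\label{mix}
\begin{enumerate}[(i)]
\item In \cite{BRS21} the result is stated for $c(t)=t$, in terms of the martingale problem for $a:\nabla^2$. The form above follows by localization and a deterministic change of time.
\item Let $\mu=\sum_np_n\mu^n$ be a countable convex combination of flows, each mimicked by a continuous local martingale $X^n$. Draw an independent index $N$ with law $(p_n)$ and reveal it at time $0$. Then $X^N$ mimics $\mu$. It is a continuous local martingale, localized by the exit times of $X^N-X^N_0$ from balls. If all $X^n$ are driftless It\^o processes, so is $X^N$.
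\end{enumerate}
\end{remark}

\section{The marginal problem without convex order}
\noindent We begin by showing that drifts and jump measures can be exchanged for absolutely continuous stresses. In the next two propositions, $c$ is a clock, $G$ is a standard Gaussian vector in $\RR^d$, and the constants depend only on $d$.

\begin{proposition}\label{ray}
Let $b$ be a drift whose time marginal is absolutely continuous with respect to $dc$. There is a stress $A\ll dx\,dc$ with $A[\varphi]_t=b[\varphi]_t$ and $\|A\|\leq C_1\mass(b)$.
\end{proposition}
\begin{proof}
Write $b=v|b|$ with $|v|=1$, and put $e:=G-v(t,x)$. Define $A$ by
$$\int f\,dA:=\int\EE\Big[e\otimes e\int_0^\infty f(t,x+re)\,dr\Big]\,|b|(dt,dx).$$
For $e\neq0$ we have
$$\int_0^\infty\nabla^2\varphi(x+re):e\otimes e\,dr=-\nabla\varphi(x)\cdot e,\qquad \int_0^\infty\frac{|e|^2\,dr}{1+|x+re|^2}\leq4|e|.$$
Since $\EE[e]=-v$ and $\EE|e|\leq1+\sqrt d$, these give the identity and the bound. If $N$ is a $dx\,dc$-null Borel set, its section $N_t$ is Lebesgue-null for $|b|$-almost every $(t,x)$. As $x+re$ has a density for every $r>0$, we get $A(N)=0$.
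\end{proof}

\begin{proposition}\label{lens}
Let $\pi$ be a jump measure whose time marginal is absolutely continuous with respect to $dc$. There is a stress $A\ll dx\,dc$ with $A[\varphi]_t=\pi[\varphi]_t$ and $\|A\|\leq C_2\mass(\pi)$.
\end{proposition}
\begin{proof}
Given $x$ and $h\neq0$, put
$$w:=(|h|\wedge|h|^2)G,\qquad k:=\tfrac h2+w,\qquad l:=\tfrac h2-w,\qquad y:=x+k,$$
so that $y+l=x+h$. Apply Taylor's formula on the segments $[x,y]$ and $[y,y+l]$. Since $l=k-2w$, we also have
$$\nabla\varphi(y)\cdot l=\nabla\varphi(x)\cdot k+\int_0^1\nabla^2\varphi(x+rk):k\otimes k\,dr-2\nabla\varphi(y)\cdot w.$$
Adding up and using $\EE[2k]=h$, we obtain
\begin{align*}
\varphi(x+h)-\varphi(x)-\nabla\varphi(x)\cdot h
&=\EE\int_0^1(2-r)\nabla^2\varphi(x+rk):k\otimes k\,dr\\
&\quad+\EE\int_0^1(1-r)\nabla^2\varphi(y+rl):l\otimes l\,dr-2\EE[\nabla\varphi(y)\cdot w].
\end{align*}
Note that $\EE[|k|^2+|l|^2+|w|]\leq C|h|^2$. Integrate the identity against $\pi$. The first two terms define a stress of mass at most $C\mass(\pi)$. It is absolutely continuous with respect to $dx\,dc$, because $x+rk$ and $y+rl$ have densities for $0<r<1$. The last term defines a drift of mass at most $C\mass(\pi)$, to which Proposition \ref{ray} applies.
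\end{proof}

We can now state the main theorem, which is proved in Section 4.

\begin{theorem}\label{main}
Let $\mu$ be a flow satisfying Assumption \ref{dom}. The following are equivalent:
\begin{enumerate}[(i)]
\item $\mu$ is mimicked by a continuous local martingale;
\item $\mu$ is mimicked by a c\`adl\`ag semimartingale which is continuous in probability.
\end{enumerate}
Moreover, $\mu$ is mimicked by a driftless It\^o process if and only if it is mimicked by an It\^o semimartingale.
\end{theorem}

The next two theorems give conditions on the densities themselves. They are proved in Section 5.

\begin{theorem}\label{dens}
Let $\rho:I\times\RR^d\to(0,\infty)$ be lower semicontinuous, with $\int\rho_t(x)\,dx=1$ for every $t$. There is a driftless It\^o process $X$ such that $X_t$ has density $\rho_t$ for every $t\in I$.
\end{theorem}

\begin{theorem}\label{locvol}
Let $d\geq2$, and let $\rho:I\times\RR^d\to(0,\infty)$ be smooth, with $\int\rho_t(x)\,dx=1$ for every $t$. Assume one of the following:
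\begin{enumerate}[(a)]
\item $\partial_t\rho\in L^1(I\times\RR^d)$;
\item $\partial_t\rho=-\dv(\beta\rho)+\dv\dv(\alpha\rho)$, where $\beta$ and $\alpha$ are smooth, $\alpha$ is symmetric positive semidefinite, and $|\beta|^2+\tr\alpha\leq C(1+|x|^2)$.
\end{enumerate}
Then there is a smooth, symmetric positive definite matrix field $\sigma$ on $I\times\RR^d$ such that the unique strong solution of
\begin{equation}\label{sde}
dX_t=\sigma(t,X_t)\,dW_t,\qquad X_0\sim\rho_0(x)\,dx,
\end{equation}
does not explode, and $X_t$ has density $\rho_t$ for every $t\in I$.
\end{theorem}

Theorem \ref{locvol} is false for $d=1$; see Theorem \ref{line} and Remark \ref{cauchy}.

\begin{remark}
Theorem \ref{main} can give continuous paths where true martingales cannot. Let $\gamma$ be the standard Gaussian law on $\RR^2$, let $e_1=(1,0)$, and put
$$\mu_t:=\tfrac12\gamma+\tfrac{1-t}2\delta_0+\tfrac t4(\delta_{e_1}+\delta_{-e_1}).$$
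This flow is mimicked by a martingale which is either constant with law $\gamma$, or jumps from $0$ to $\pm e_1$ at a uniform time. By Theorem \ref{main}, it is mimicked by a driftless It\^o process.

Suppose that a continuous martingale $X$ mimics $\mu$. Its second coordinate has constant variance and is therefore constant in time. On $\{X_0=0\}$ the process stays on the first axis, so it lies in $\{0,\pm e_1\}$ at all rational times. By continuity it stays at $0$, which contradicts $\mu_1(\{0\})=0$.
\end{remark}

\begin{remark}
Condition (ii) of Theorem \ref{main} is not automatic. Let $f:I\to\RR$ be continuous, and let it travel $8^n$ times from $0$ to $2^{-n}$ and back during $[2^{-n-1},2^{-n}]$, for each $n\geq3$. Put $\mu_t:=\frac12N(0,1)+\frac12\delta_{f(t)}$, and suppose that a continuous local martingale $X$ mimics $\mu$.

Let $\tau$ be the exit time from $(-R,R)$, where $R>1$ and $\PP(\tau\leq1)\leq\frac18$. Take $\varphi\in C_c^\infty(-1,1)$ with $0\leq\varphi\leq\varphi(0)=1$. By It\^o's formula, the function $t\mapsto\EE[\varphi(2^nX_{t\wedge\tau})]$ has total variation $O(4^n)$. But it is at least $\frac38$ when $f(t)=0$, and at most $\frac18$ when $f(t)=2^{-n}$. Its variation is thus at least $8^n/4$, a contradiction.
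\end{remark}

\begin{remark}
Assumption \ref{dom} cannot simply be dropped. If $G$ is a standard normal variable, the marginals of $|G|+t$ are not those of a local martingale, since a nonnegative local martingale with integrable initial value is a supermartingale. We do not treat flows confined to a half-space. We also do not know whether full support would suffice for the equivalence of (i) and (ii), or whether the growth conditions in Theorem \ref{locvol} can be omitted.
\end{remark}

\section{Proof of Theorem \ref{main}}
\noindent Only the implications from semimartingales to local martingales need a proof. We proceed in three steps, one in each subsection.

\subsection{Splitting the semimartingale} Let $Y$ be a c\`adl\`ag semimartingale on $(\Omega,\cF,(\cF_t),\PP)$ which mimics $\mu$ and is continuous in probability. We speak of the {\it It\^o case} when $Y$ is an It\^o semimartingale.

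\vspace{2mm}

Call a bounded random variable $Z\geq0$ {\it tame} if there are a drift $b$, a stress $\Sigma$ of finite mass and a jump measure $\pi$, all with atomless time marginals, such that
\begin{equation}\label{tame}
\EE\big[Z\big(\varphi(Y_t)-\varphi(Y_0)\big)\big]=b[\varphi]_t+\Sigma[\varphi]_t+\pi[\varphi]_t.
\end{equation}
In the It\^o case, we require in addition that the time marginals be absolutely continuous and that $\Sigma\ll\mu_t(dx)\,dt$. Tame variables form a convex cone.

\begin{proposition}\label{split}
There are strictly positive tame variables $Z_1,Z_2,\ldots$ with $\sum_nZ_n=1$, $\PP$-a.s.
\end{proposition}
\begin{proof}
We first claim that for every random variable $0\leq R\leq1$ with $\EE[R]>0$, there is a tame $Z\leq R$ with $\{Z>0\}=\{R>0\}$ a.s.

The process $Y$ is a semimartingale under $d\PP':=R\,d\PP/\EE[R]$. By a theorem of Dellacherie (see \cite[VII.58 and VII.63]{DM82} or \cite[Theorem IV.34]{Pr05}), there is a probability $\QQ\sim\PP'$, with bounded density, under which
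$$Y=Y_0+M+V.$$
Here $M$ is a square-integrable martingale, and $V$ is predictable with square-integrable total variation. Define
\begin{gather*}
\int f\,db:=\EE^{\QQ}\int_0^1f(t,Y_{t-})\,dV_t,\qquad
\int f\,d\Sigma:=\frac12\EE^{\QQ}\int_0^1f(t,Y_{t-})\,d[Y]^c_t,\\
\int f\,d\pi:=\EE^{\QQ}\sum_{t:\,\Delta Y_t\neq0}f(t,Y_{t-},\Delta Y_t).
\end{gather*}
All three have finite mass, and It\^o's formula gives \eqref{tame} for $d\QQ/d\PP$. For each fixed $t$ we have $\Delta Y_t=0$ a.s., and hence $\Delta V_t=\EE^{\QQ}[\Delta Y_t\,|\,\cF_{t-}]=0$. So the time marginals are atomless.

In the It\^o case, the characteristics of $Y$ remain absolutely continuous under $\QQ$, by Girsanov's theorem \cite[III.3.24]{JS03}. The time marginals are then absolutely continuous. Moreover, if $N$ is $\mu_t(dx)\,dt$-null, then $\int_0^1\one_N(t,Y_{t-})\,dt=0$ a.s., so that $\Sigma(N)=0$. A small multiple of $d\QQ/d\PP$ now proves the claim.

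Choose a tame $Z'_0$ with $0<Z'_0\leq1$. Recursively, choose a tame $Z'_n\leq1-\sum_{k<n}Z'_k$ whose expectation is at least half the supremum of the expectations of all such variables. Then $\EE[Z'_n]\to0$. If $R:=1-\sum_{n\geq0}Z'_n$ were nonzero, the claim would give a tame $Z\leq R$ with $\EE[Z'_n]\geq\EE[Z]/2>0$ for all $n\geq1$. Hence $R=0$, and $Z_n:=Z'_n+2^{-n}Z'_0$, $n\geq1$, are as required.
\end{proof}

\subsection{Superposition with a singular stress} The stress $\Sigma$ in \eqref{tame} may be singular with respect to the flow, for instance when $[Y]^c$ grows like a local time. We therefore need an extension of Theorem \ref{brs}.

\begin{proposition}\label{sing}
Let $\mu$ be a flow satisfying Assumption \ref{dom}, and let $c$ be a clock. Let $A\ll\mu_t(dx)\,dc(t)$ be a stress with $\|A\|<\infty$. Let $\Sigma$ be a stress of finite mass whose time marginal is absolutely continuous with respect to $dc$. If
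\begin{equation}\label{fp}
\mu_t(\varphi)-\mu_0(\varphi)=A[\varphi]_t+\Sigma[\varphi]_t,
\end{equation}
then $\mu$ is mimicked by a continuous local martingale.
\end{proposition}

The proof takes up the rest of this subsection. After a deterministic change of time, we may assume $c(t)=t$. Call a stress $\Sigma'$ of finite mass {\it convertible} if there is a stress $A'\ll dx\,dt$ with
$$A'[\varphi]_t=\Sigma'[\varphi]_t\quad\text{and}\quad\|A'\|\leq2C_2\mass(\Sigma'),$$
where $C_2$ is the constant of Proposition \ref{lens}.

\begin{lemma}\label{exh}
It suffices to prove Proposition \ref{sing} when no nonzero convertible stress $\Sigma'$ satisfies $\Sigma'\leq\Sigma$.
\end{lemma}
\begin{proof}
Recursively, choose a convertible $\Sigma_n\leq\Sigma-\sum_{k<n}\Sigma_k$ whose mass is at least half the supremum of the possible masses. Since $\mass(\Sigma_n)\to0$, the remainder $\Sigma-\sum_n\Sigma_n$ dominates no nonzero convertible stress. Let $A_n\ll dx\,dt$ be the stress associated with $\Sigma_n$. Then $\sum_n\|A_n\|\leq2C_2\mass(\Sigma)$, and $A_n\ll\mu_t(dx)\,dt$ by Assumption \ref{dom}. Replace $(A,\Sigma)$ by $(A+\sum_nA_n,\Sigma-\sum_n\Sigma_n)$.
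\end{proof}

We assume this from now on, and write $A=a(t,x)\mu_t(dx)\,dt$ and $\Sigma=\Sigma_t(dx)\,dt$. For $0<\eps\leq1$, let $\eta_\eps$ be a smooth probability density supported in $B_\eps$. The density $\rho^\eps_t:=\mu_t*\eta_\eps$ is strictly positive for $t>0$. For almost every $t$, put
$$a^{\eps,1}(t,\cdot):=\frac{(a(t,\cdot)\mu_t)*\eta_\eps}{\rho^\eps_t},\qquad a^{\eps,2}(t,\cdot):=\frac{\Sigma_t*\eta_\eps}{\rho^\eps_t},\qquad a^\eps:=a^{\eps,1}+a^{\eps,2}.$$
Convolving \eqref{fp} with $\eta_\eps$ and applying Theorem \ref{brs}, we obtain a continuous local martingale $X^\eps$ with densities $\rho^\eps_t$ and $d\langle X^\eps\rangle_t=2a^\eps(t,X^\eps_t)\,dt$. Since $1+|y|^2\leq3(1+|x|^2)$ for $|x-y|\leq1$, we have
\begin{equation}\label{bd}
\EE\int_0^1\frac{\tr a^\eps(t,X^\eps_t)}{1+|X^\eps_t|^2}\,dt\leq3\|A+\Sigma\|.
\end{equation}

We slow these processes down. Set
$$\Lambda^\eps_t:=t+\int_0^t\tr a^\eps(r,X^\eps_r)\,dr,\qquad L^\eps:=\Lambda^\eps_1.$$
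Let $T^\eps$ be the inverse of $\Lambda^\eps$ on $[0,L^\eps]$, extended by $1$ afterwards. For $s\geq0$ and $i=1,2$, put
$$M^\eps_s:=X^\eps_{T^\eps_s},\qquad K^{\eps,i}_s:=\int_0^{T^\eps_s}a^{\eps,i}(r,X^\eps_r)\,dr.$$

\begin{lemma}\label{lim}
Along a sequence $\eps\to0$, the tuple $(T^\eps,M^\eps,K^{\eps,1},K^{\eps,2},L^\eps)$ converges in law, for locally uniform convergence of paths, to a limit $(T,M,K^1,K^2,L)$ with $L<\infty$. In the usual augmentation $(\mathcal G_s)$ of the filtration generated by $(T,M,K^1,K^2)$, the process $M-M_0$ is a continuous martingale with $\langle M\rangle=2(K^1+K^2)$. Moreover,
\begin{equation}\label{clock}
T_s+\tr K^1_s+\tr K^2_s=s\wedge L,\qquad T_L=1.
\end{equation}
\end{lemma}
\begin{proof}
The function $v(x):=\log(1+|x|^2)$ satisfies $|\nabla v|^2+|\nabla^2v|\leq C/(1+|x|^2)$. By It\^o's formula, Doob's inequality and \eqref{bd}, the expectation of $\sup_t|v(X^\eps_t)-v(X^\eps_0)|$ is bounded in $\eps$. The initial laws are tight, so $\sup_t|X^\eps_t|$ is bounded in probability. By \eqref{bd} again, so is $L^\eps$.

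The approximating processes satisfy \eqref{clock}, and $T^\eps$ and $K^{\eps,i}$ are nondecreasing, the latter in the matrix sense. Hence they are uniformly Lipschitz. Further, $M^\eps-M^\eps_0$ is a martingale with bracket $2(K^{\eps,1}+K^{\eps,2})$, so that $\EE|M^\eps_{s'}-M^\eps_s|^4\leq C|s'-s|^2$. This gives tightness, and also the uniform integrability needed to pass to the limit in the martingale identities for $M^\eps$ and its bracket. Finally, \eqref{clock} is preserved under the convergence.
\end{proof}

By Skorokhod's representation theorem, we may assume that the convergence holds almost surely. Since the $K^{\eps,i}$ are uniformly Lipschitz, integrals of continuous functions of $(T^\eps,M^\eps)$ against $dK^{\eps,i}$ over bounded intervals converge as well.

\begin{lemma}\label{two}
\begin{enumerate}[(i)]
\item The stress $\bar\Sigma$ defined by $\int f\,d\bar\Sigma:=\EE\int_0^\infty f(T_s,M_s)\,dK^2_s$ satisfies $\bar\Sigma\leq\Sigma$.
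\item Almost surely, $K^1$ is constant on every interval on which $T$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $f$ be continuous and compactly supported, with positive semidefinite values. Then
$$\EE\int_0^\infty f(T^\eps_s,M^\eps_s):dK^{\eps,2}_s=\int_0^1\!\!\int f(t,x):(\Sigma_t*\eta_\eps)(x)\,dx\,dt\longrightarrow\int f:d\Sigma.$$
The assertion follows from Fatou's lemma.

(ii) Let $g:\RR^d\to[0,1]$ be continuous and supported in $B_R$, and let $\kappa>0$. The matrix $a^{\eps,1}(t,x)$ is the mean of $a(t,\cdot)$ under the probability $\eta_\eps(x-y)\mu_t(dy)/\rho^\eps_t(x)$. By Jensen's inequality,
$$\EE\int_0^1g(X^\eps_t)\big(\tr a^{\eps,1}(t,X^\eps_t)-\kappa\big)^+dt\leq\int_0^1\!\!\int_{B_{R+1}}(\tr a-\kappa)^+\,d\mu_t\,dt=:\delta_\kappa,$$
and $\delta_\kappa\to0$ as $\kappa\to\infty$. Hence, for $s<s'$,
$$\EE\Big[\Big(\int_s^{s'}g(M^\eps_r)\,d\tr K^{\eps,1}_r-\kappa(T^\eps_{s'}-T^\eps_s)\Big)^+\Big]\leq\delta_\kappa.$$
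By Fatou's lemma, the same bound holds for the limit. Letting $\kappa\to\infty$, we see that $\int_s^{s'}g(M_r)\,d\tr K^1_r=0$ a.s.\ on $\{T_s=T_{s'}\}$. It remains to let $g$ increase to $1$ and to consider all rational $s<s'$.
\end{proof}

An interval on which $T$ is constant corresponds to a jump in the original time scale. The next lemma, which is the heart of the proof, excludes such intervals.

\begin{lemma}\label{flat}
Almost surely, $T$ is strictly increasing on $[0,L]$.
\end{lemma}
\begin{proof}
Suppose not. Then there is a rational $s\geq0$ such that the stopping time
$$\tau:=\inf\{r\geq s:T_r>T_s\}\wedge(s+1)$$
satisfies $\PP(\tau\wedge L>s)>0$. On $[s,\tau]$ the process $T$ is constant, and so is $K^1$, by Lemma \ref{two} (ii). Define a stress $\Sigma'$ by
$$\int f\,d\Sigma':=\EE\int_s^\tau f(T_s,M_r)\,dK^2_r.$$
Lemma \ref{two} (i) gives $\Sigma'\leq\Sigma$, and \eqref{clock} gives $\mass(\Sigma')=\EE[\tau\wedge L-s\wedge L]>0$.

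Put $h:=M_\tau-M_s$, and let $\pi$ be the law of $(T_s,M_s,h)$ restricted to $\{h\neq0\}$. We have $\EE[h\,|\,\mathcal G_s]=0$, and $d\langle M\rangle=2\,dK^2$ on $[s,\tau]$. Since $T_s$ is $\mathcal G_s$-measurable, It\^o's formula yields
$$\pi[\varphi]_t=\EE\big[\one_{\{T_s\leq t\}}\big(\varphi(M_\tau)-\varphi(M_s)\big)\big]=\Sigma'[\varphi]_t.$$
In the same way,
$$\EE\big[\one_{\{T_s\leq t\}}|h|^2\big]=2\tr\Sigma'([0,t]\times\RR^d).$$
So the time marginal of $\pi$ is twice that of $\Sigma'$, and in particular it is absolutely continuous. By Proposition \ref{lens}, $\Sigma'$ is convertible. This contradicts the reduction made in Lemma \ref{exh}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sing}]
By Lemma \ref{flat}, $T$ is a homeomorphism of $[0,L]$ onto $I$. Its inverse $\Lambda_t=\inf\{s:T_s\geq t\}$ is a continuous increasing family of finite stopping times. Thus $X_t:=M_{\Lambda_t}$ is a continuous local martingale \cite[V.1.5]{RY99}. For $0<t<1$, strict monotonicity of $T$ implies $\Lambda^\eps_t\to\Lambda_t$ a.s. Therefore $M^\eps_{\Lambda^\eps_t}\to X_t$ a.s. The variables on the left have densities $\rho^\eps_t$, so $X_t$ has law $\mu_t$. The cases $t=0$ and $t=1$ follow by continuity.
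\end{proof}

\subsection{Conclusion} Take $(Z_n)$ from Proposition \ref{split}. Put $p_n:=\EE[Z_n]$, and let $\mu^n_t$ be the law of $Y_t$ under $Z_n\,d\PP/p_n$. Then $\mu=\sum_np_n\mu^n$, and each $\mu^n$ is a flow. Since $Z_n>0$, the laws $\mu^n_t$ and $\mu_t$ are equivalent, so $\mu^n$ satisfies Assumption \ref{dom}.

\vspace{2mm}

Fix $n$. Dividing \eqref{tame} by $p_n$, we obtain $b$, $\Sigma$ and $\pi$ with
$$\mu^n_t(\varphi)-\mu^n_0(\varphi)=b[\varphi]_t+\Sigma[\varphi]_t+\pi[\varphi]_t.$$
Their time marginals are atomless. Adding them to Lebesgue measure and normalizing, we get a clock $c$ with respect to which they are absolutely continuous. By Propositions \ref{ray} and \ref{lens}, there is a stress $A\ll dx\,dc$ with $\|A\|<\infty$ and $A[\varphi]_t=b[\varphi]_t+\pi[\varphi]_t$. Assumption \ref{dom} gives $A\ll\mu^n_t(dx)\,dc(t)$. By Proposition \ref{sing}, $\mu^n$ is mimicked by a continuous local martingale.

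\vspace{2mm}

In the It\^o case we can take $c(t)=t$, and then $A+\Sigma\ll\mu^n_t(dx)\,dt$. Theorem \ref{brs} applies directly and gives a driftless It\^o process. In both cases, Remark \ref{mix} (ii) completes the proof.\hfill$\square$

\section{Proofs of Theorems \ref{dens} and \ref{locvol}}

\subsection{Densities that are irregular in time} We write $\rho$ as a sum of pieces that are smooth in time and have constant mass.

\begin{lemma}\label{piece}
Let $r:I\times\RR^d\to(0,\infty)$ be lower semicontinuous, with $\int r_t\,dx=m<\infty$ for all $t$. There is $f\in C_c^\infty(I\times\RR^d)$ with $0\leq f\leq r/2$ and $\int f_t\,dx=m/4$ for all $t$.
\end{lemma}
\begin{proof}
The function $r$ is the limit of an increasing sequence of nonnegative functions in $C_c^\infty(I\times\RR^d)$. By monotone convergence and Dini's theorem, one of them, say $g$, satisfies $m(t):=\int g_t\,dx\geq m/2$ for all $t$. Take $f_t:=m\,g_t/(4m(t))$.
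\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
On each set $I\times\overline{B_R}$, the function $\rho$ is bounded below by a positive constant. So there is a continuous function $q>0$ on $\RR^d$ with $q\leq\rho_t/2$ for all $t$. Apply Lemma \ref{piece} to $\rho-q$, then to the remainder, and so on. Each remainder is positive, lower semicontinuous and of constant mass, and these masses tend to $0$. We obtain nonnegative functions $f^n\in C_c^\infty(I\times\RR^d)$ of constant mass such that, for every $t$,
$$\rho_t=\sum_{n\geq1}\big(f^n_t+2^{-n}q\big)\quad\text{a.e.}$$
Since $\int\partial_tf^n_t\,dx=0$, we have
$$\frac d{dt}\int\varphi\,\big(f^n_t+2^{-n}q\big)\,dx=\int\big(\varphi(x)-\varphi(0)\big)\partial_tf^n_t\,dx=\int\!\!\int_0^1\nabla\varphi(rx)\cdot x\;\partial_tf^n_t(x)\,dr\,dx.$$
The right-hand side defines a drift with absolutely continuous time marginal. Proposition \ref{ray} turns it into a stress $A\ll dx\,dt$ with $\|A\|<\infty$. As $f^n+2^{-n}q>0$, Theorem \ref{brs} applies to this piece after normalization, and gives a driftless It\^o process. We conclude by Remark \ref{mix} (ii).
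\end{proof}

\subsection{Smooth densities} To obtain a smooth coefficient, we choose half-lines which stay away from the origin when their starting point is far from it. This is possible only for $d\geq2$.

\begin{proposition}\label{smooth}
Let $d\geq2$, and let $J$ be a smooth vector field on $I\times\RR^d$ with
\begin{equation}\label{flux}
\int_0^1\!\!\int_{B_R}|J|\,dx\,dt=o(R),\qquad R\to\infty.
\end{equation}
There is a smooth, symmetric positive definite matrix field $A$ on $I\times\RR^d$ with $\dv A=-J$ and
\begin{equation}\label{growth}
\int_0^1\!\!\int_{B_R}\tr A\,dx\,dt=o(R^2),\qquad R\to\infty.
\end{equation}
\end{proposition}
\begin{proof}
Choose orthonormal bases $\cE_1$ and $\cE_2$ such that no vector of one is parallel to a vector of the other. For $\kappa$ large, the two open sets
$$U_j:=\big\{x:\ |x|<\kappa\big(1+\dist(x,\RR e)\big)\text{ for all }e\in\cE_j\big\},\qquad j=1,2,$$
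cover $\RR^d$. Indeed, a point outside both makes an angle $O(1/\kappa)$ with two nonparallel lines from a fixed finite family. Let $(\chi_1,\chi_2)$ be a smooth partition of unity subordinate to this cover. For $e\in\cE_j\cup(-\cE_j)$, put
$$\psi_{j,e}:=\tfrac12\chi_j\Big(\sqrt{(J\cdot e)^2+\exp(-|x|^2)}-J\cdot e\Big).$$
These functions are smooth and nonnegative, and $\sum_{j,e}\psi_{j,e}\,e=-J$. Define
$$A(t,y):=\sum_{j,e}e\otimes e\int_0^\infty\psi_{j,e}(t,y-re)\,dr.$$
If $x=y-re\in U_j$, then $\dist(x,\RR e)\leq|y|$, and so $|x|\leq\kappa(1+|y|)$. The range of integration is therefore bounded, locally uniformly in $y$, and $A$ is smooth. The derivative in the direction $e$ of the integral is $\psi_{j,e}(t,y)$, whence $\dv A=-J$. If $\chi_j(y)>0$, the integrals are positive for all $e\in\cE_j$, so $A$ is positive definite.

Finally, a line meets $B_R$ in a segment of length at most $2R$. By Fubini's theorem,
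$$\int_{B_R}\tr A(t,y)\,dy\leq2R\sum_{j,e}\int_{B_{\kappa(1+R)}}\psi_{j,e}(t,x)\,dx\leq CR\Big(1+\int_{B_{\kappa(1+R)}}|J(t,x)|\,dx\Big).$$
Together with \eqref{flux}, this proves \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locvol}]
In both cases we can write
$$\partial_t\rho=-\dv J+\dv\dv A_0,$$
where $J$ is smooth and satisfies \eqref{flux}, and $A_0$ is smooth, positive semidefinite and satisfies \eqref{growth}. In case (a), take $A_0=0$ and use Lemma \ref{bog}. In case (b), take $J=\beta\rho$ and $A_0=\alpha\rho$; the two bounds follow by dominated convergence. Let $A$ be given by Proposition \ref{smooth}. Then $\partial_t\rho=\dv\dv(A+A_0)$, and Lemma \ref{nonexp} applies with $\sigma=(2(A+A_0)/\rho)^{1/2}$.
\end{proof}

\section{Appendix}
\subsection{Two lemmas on smooth densities} Both rest on standard arguments, which we include for completeness. Throughout, $\rho$ is a smooth positive function on $I\times\RR^d$ with $\int\rho_t\,dx=1$ for all $t$.

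\begin{lemma}\label{nonexp}
Let $d\geq1$. Let $A$ be a smooth, symmetric positive definite matrix field satisfying \eqref{growth} and $\partial_t\rho=\dv\dv A$. For $\sigma=(2A/\rho)^{1/2}$, the solution of \eqref{sde} does not explode, and $X_t$ has density $\rho_t$ for every $t\in I$.
\end{lemma}
\begin{proof}
As $\sigma$ is smooth, \eqref{sde} has a unique strong solution up to $\zeta:=\lim_k\tau_k$, where $\tau_k$ is the exit time from $B_k$. Fix $t>0$ and $0\leq\varphi\in C_c^\infty(B_k)$. Let $u\geq0$ be the smooth solution of
$$\rho\,\partial_su+A:\nabla^2u=0\ \text{ in }[0,t)\times B_k,\qquad u=0\ \text{ on }\partial B_k,\qquad u(t,\cdot)=\varphi.$$
With $n$ the outer normal, integration by parts gives
$$\frac d{ds}\int_{B_k}u\rho\,dx=-\int_{\partial B_k}(n\cdot An)\,\partial_nu\geq0.$$
Hence $\EE[\varphi(X_t)\one_{\{t<\tau_k\}}]=\int_{B_k}u(0,x)\rho_0\,dx\leq\int\varphi\rho_t\,dx$. Letting $k\to\infty$, we obtain
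\begin{equation}\label{min}
\PP(X_t\in dx,\ t<\zeta)\leq\rho_t(x)\,dx.
\end{equation}
Take $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. Apply It\^o's formula to $\chi(X/R)$ up to $1\wedge\tau_k$, with $k>R$. By \eqref{min},
$$\PP(\zeta>1)\geq\int\chi(x/R)\rho_0\,dx-CR^{-2}\int_0^1\!\!\int_{B_R}\tr A\,dx\,dt.$$
The right-hand side tends to $1$ as $R\to\infty$. So there is no explosion, and \eqref{min} is an equality.
\end{proof}

\begin{lemma}\label{bog}
If $d\geq2$ and $\partial_t\rho\in L^1(I\times\RR^d)$, there is a smooth vector field $J$ satisfying \eqref{flux} and $\partial_t\rho=-\dv J$.
\end{lemma}
\begin{proof}
Take $\theta\in C_c^\infty(B_2)$ with $0\leq\theta\leq1$ and $\theta=1$ on $B_1$, and a smooth probability density $\omega$ supported in $\{1<|x|<2\}$. For $k\geq0$, put
$$\theta_k:=\theta(2^{-k}\cdot),\qquad\omega_k:=2^{-kd}\omega(2^{-k}\cdot),\qquad m_k(t):=\int\theta_k\,\partial_t\rho_t\,dx,$$
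and let all three vanish for $k=-1$. Since $\rho$ has constant mass, $\int\partial_t\rho_t\,dx=0$ for almost every $t$. Thus $m_k\to0$ in $L^1(I)$. The smooth functions
$$g_k:=(\theta_k-\theta_{k-1})\partial_t\rho+m_{k-1}\omega_{k-1}-m_k\omega_k$$
have zero integral in $x$, their sum is $\partial_t\rho$, and $\|g_k\|_{L^1(I\times\RR^d)}\to0$. They are compactly supported in $D_0:=B_4$ for $k=0$, and in $D_k:=\{2^{k-2}<|x|<2^{k+2}\}$ for $k\geq1$.

These domains are connected because $d\geq2$. We use Bogovski\u\i's operator (see \cite{Bo79} and \cite[Section III.3]{Ga11}). It is a continuous linear right inverse of the divergence on the functions in $C_c^\infty(D_k)$ with zero integral, and it takes values in $C_c^\infty(D_k;\RR^d)$. Its kernel is $O(|x-y|^{1-d})$, so it is bounded in $L^1$. By scaling, we obtain smooth fields $J_k$, supported in $I\times D_k$, with $\dv J_k=-g_k$ and $\|J_k\|_{L^1}\leq C2^k\|g_k\|_{L^1}$. The sum $J:=\sum_kJ_k$ is locally finite, and for $R\geq1$,
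$$\int_0^1\!\!\int_{B_R}|J|\,dx\,dt\leq C\sum_{2^k\leq4R}2^k\|g_k\|_{L^1}=o(R).\qedhere$$
\end{proof}

\subsection{Dupire's formula without convex order} Let $d=1$. Let $\rho_t>0$ be probability densities whose distribution function $F(t,x)$ is smooth on $I\times\RR$, and put
$$H(t,x):=\int_0^x\partial_tF(t,y)\,dy.$$

\begin{theorem}\label{line}
There is a continuous function $\sigma$ for which \eqref{sde} has a nonexplosive weak solution with densities $\rho_t$ if and only if $H$ is bounded below on $I\times\RR$. In that case, for every constant $\lambda>-\inf H$, one can take
\begin{equation}\label{dupire}
\sigma^2(t,x)=\frac{2\big(\lambda+H(t,x)\big)}{\rho_t(x)}.
\end{equation}
\end{theorem}
\begin{proof}
Suppose that $\sigma$ exists, and put $A:=\sigma^2\rho/2$. Apply It\^o's formula to a function $\varphi$ with $\varphi'\in C_c^\infty(\RR)$. The stochastic integral is a martingale, because $\varphi'\sigma$ is bounded. Hence
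$$-\int\varphi'(x)\big(F(t,x)-F(0,x)\big)\,dx=\int_0^t\!\!\int\varphi''(x)A(s,x)\,dx\,ds.$$
Since $\varphi'$ is an arbitrary test function, $\partial_xA=\partial_tF$. Therefore $H(t,x)=A(t,x)-A(t,0)\geq-\max_sA(s,0)$.

Conversely, $A:=\lambda+H$ is smooth and positive, and $\partial_x^2A=\partial_t\rho$. Moreover,
$$\int_0^1A(t,x)\,dt=\lambda+\int_0^x\big(F(1,y)-F(0,y)\big)\,dy=o(|x|),\qquad|x|\to\infty.$$
So \eqref{growth} holds, and Lemma \ref{nonexp} applies.
\end{proof}

\begin{remark}
For marginals increasing in convex order, the formula of \cite{Dup94} has the time derivative of the call price in place of $\lambda+H$. Formally, that derivative is the primitive of $\partial_tF$ which vanishes at infinity. Other primitives allow the convex order to fail. For example, if $\rho_t$ is the $N(0,2-t)$ density, then $H(t,x)=\frac12(\rho_t(0)-\rho_t(x))$. The proof above applies to $A=\frac12(1-\rho)$, and shows that
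$$dX_t=\big(\rho_t(X_t)^{-1}-1\big)^{1/2}\,dW_t,\qquad X_0\sim N(0,2),$$
defines a local martingale with $X_t\sim N(0,2-t)$.
\end{remark}

\begin{remark}\label{cauchy}
Let $\rho_t$ be the Cauchy density with scale $1+t$. It satisfies condition (a) of Theorem \ref{locvol}, and also condition (b) with $\beta=x/(1+t)$ and $\alpha=0$. However,
$$H(t,x)=-\frac1{2\pi}\log\Big(1+\frac{x^2}{(1+t)^2}\Big)$$
is not bounded below. These densities are therefore generated by no equation \eqref{sde} with a continuous coefficient, although Theorem \ref{dens} provides a driftless It\^o process for them. The restriction $d\geq2$ in Theorem \ref{locvol} is thus necessary.
\end{remark}

\end{document}
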